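\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Nm}{\mathrm N}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The class number of a field of degree 120]{The class number of a nonabelian field of degree 120 from its subfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Miller proved, without assuming GRH, that the $A_5\times C_2$ extension of the rationals ramified only at 653, with ramification index 2, has class number one. Their proof rests on a machine computation in the ring of integers of this field, which has degree 120.

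We give a proof that can be checked with a pocket calculator. The Galois action on the class group reduces the problem to four subfields. A single discriminant inequality settles three of them directly, and settles the fourth with the help of a few identities in a sextic field.
\end{abstract}

\maketitle

\section{Introduction}
To determine the maximal unramified extension of a number field, one usually exhibits a candidate and then shows that the candidate has no unramified extensions of its own. The first step is to show that its class number is one. When the Galois group is nonsolvable, the candidate has large degree, and this step is already hard.

Let $K=\Q(\sqrt{653})$, and let $L$ be the splitting field of
\begin{equation}\label{quintic}
Q(x)=x^5+3x^3+6x^2+2x+1 .
\end{equation}
By the tables of Basmaji and Kiming \cite{BK}, $L$ is the only $A_5$ extension of $\Q$ that is unramified at the finite primes other than 653 and has ramification index 2 at 653. It is totally complex. The compositum $KL$ is the only $A_5\times C_2$ extension with the same ramification. It is also the splitting field of the tabulated polynomial $P(x^2)$, where
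\begin{equation}\label{sextic}
P(x)=x^6-2x^5+x^4-3x^3+2x^2+4x+1 ;
\end{equation}
see \cite{KlM} and \cite[\S4.2]{KM}. These descriptions of the field are the only data that we take from tables of number fields.

Assuming the generalized Riemann hypothesis (GRH), Kim \cite{Kim} showed that $KL$ is the maximal extension of $K$ unramified at all finite primes. The root discriminant $\sqrt{653}\approx25.55$ exceeds the limit $4\pi e^\gamma\approx22.38$ of the unconditional discriminant bounds for totally complex fields. Nevertheless, Kim and Miller \cite{KM} removed GRH from the statement about the class number. They computed an integral basis of $KL$, improved it by 279 rounds of lattice reduction, and searched it for generators of prime ideals above 50 rational primes. The method of \cite{Miller} then bounded the class number by 14, and an algebraic argument from \cite{Kim} finished the proof.

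We make no computation in $KL$. A subfield fixed by inertia elements has smaller root discriminant than $KL$, and a subfield fixed by a complex conjugation has real places. Both effects bring subfields within reach of the unconditional bounds. Such subfields, together with $K$, exclude every simple quotient of the class group except those coming from the three-dimensional representations of $A_5$. To exclude these we use three explicit elements of a subfield of degree 12.

The general tools are known. Bounding class numbers by means of the discriminant of the Hilbert class field is a standard technique; see Masley \cite{Masley}. Our inequality is of the type due to Odlyzko, Serre and Poitou \cite{Odlyzko,Poitou}. The choice of a Gaussian test function and the use of small principal primes follow \cite{Miller,KM}. Kim and K\"onig \cite{KK} studied other nonsolvable fields under GRH, combining the Galois action on class groups with machine computations in subfields; they too use the action of $A_5$ on 12 points. Biasse, Fieker, Hofmann and Page \cite{BFHP} and Etienne \cite{Etienne} give general algorithms that obtain class groups from subfields. In \cite{BFHP} these are applied, under GRH, to a different $A_5\times C_2$ field. The contribution here is a choice of subfields, and a reduction to them valid at every prime, for which the remaining work can be done by hand.

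\begin{theorem}[Kim--Miller]\label{main}
The unique $A_5\times C_2$ extension $KL$ of $\Q$ in which 653 is the only ramified prime, with ramification index 2, has class number one.
\end{theorem}

\section{Reduction to subfields of $KL$}
We write $\Cl(F)$, $h(F)$, $h^+(F)$ and $d_F$ for the class group, class number, narrow class number and discriminant of a number field $F$.

\subsection{The subfields}
Let $G=\Gal(KL/\Q)=A_5\times\langle\sigma\rangle$, where $A_5$ fixes $K$ and $\sigma$ fixes $L$. The 15 involutions $\tau\in A_5$ form one conjugacy class. Since $K$ is real and $L$ is not, they are the complex conjugations in $G$. Since 653 ramifies in both $K$ and $L$, the generators of the inertia groups above 653 are the 15 elements $\sigma\tau$.

Fix a four-group $V_4=\{1,\tau_1,\tau_2,\tau_3\}$ in $A_5$, with normalizer $A_4$, and an element $g\in A_5$ of order 5. Table \ref{fields} defines four subfields $F_n$ of degree $n$, each as the fixed field of a subgroup $H$.

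\begin{table}[ht]
\caption{Four subfields of $KL$}\label{fields}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
Field & $H$ & Real places & $t$ & $|d_F|$\\ \hline
$F_5$ & $A_4\times\langle\sigma\rangle$ & 1 & 1 & $653^2$\\
$F_{12}$ & $\langle g\rangle\times\langle\sigma\rangle$ & 0 & 0 & $653^6$\\
$F_{15}$ & $V_4\times\langle\sigma\rangle$ & 3 & 3 & $653^6$\\
$F_{30}$ & $\{1,\sigma\tau_1,\sigma\tau_2,\tau_3\}$ & 2 & 4 & $653^{13}$\\ \hline
\end{tabular}
\end{table}

To verify the table, note that an element of a conjugacy class $\mathcal C$ has $n\,|H\cap\mathcal C|/|\mathcal C|$ fixed points on $G/H$. For $\tau$ this count is the number of real places. For $\sigma\tau$ we call it $t$; it is the sum of the residue degrees of the unramified primes above 653. The ramification is tame, so $|d_F|=653^{(n-t)/2}$.

\subsection{The prime 2}

\begin{proposition}\label{even}
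If $h^+(F_{15})$ is odd, then $h(KL)$ is odd.
\end{proposition}

\begin{proof}
Suppose that $h(KL)$ is even. The 2-group $T=V_4\times\langle\sigma\rangle$ fixes a nonzero element of $\Hom(\Cl(KL),\Z/2\Z)$. Hence $KL$ has a quadratic extension $M$, unramified at all places, that is Galois over $F_{15}$. The group $\Gamma=\Gal(M/F_{15})$ has order 16 and is a central extension of $T$.

Each $\tau_j$ is a complex conjugation, and each $\sigma\tau_j$ generates an inertia group. Since $M/KL$ is unramified at all places, each of these six elements has a lift of order 2 in $\Gamma$. As the kernel is central of order 2, both of its lifts have order 2. Let $s_j$ be a lift of $\sigma\tau_j$. For $i\ne j$, the elements $s_i$, $s_j$ and $s_is_j$ all have order 2, so $s_i$ and $s_j$ commute. The $\sigma\tau_j$ generate $T$, and therefore $\Gamma$ is abelian.

A finite prime of $F_{15}$ ramifies in $M$ only if it lies above 653 and is unramified over $\Q$. There are at most $t=3$ such primes. Their inertia groups have order 2, so together they generate a subgroup of $\Gamma$ of order at most 8. Its fixed field is an abelian extension of $F_{15}$ of even degree, unramified at all finite primes. Thus $h^+(F_{15})$ is even.
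\end{proof}

\subsection{The odd primes}
We use two standard facts about $A_5$. Its Schur multiplier has order 2. In odd characteristic $p$, each of its absolutely irreducible representations is the reduction of an irreducible complex representation \cite{Atlas}; the degrees that occur are $1,3,3,4$ for $p=3$, are $1,3,5$ for $p=5$, and are $1,3,3,4,5$ for $p>5$.

We also use that $h(K)=1$. Indeed, the Minkowski bound for $K$ is less than 13, the primes $2,3,5$ are inert, and $(25+\sqrt{653})/2$ and $(31+\sqrt{653})/2$ have norms $-7$ and $77$.

\begin{proposition}\label{odd}
Suppose that $h(F_{30})\le2$ and that the odd part of $h(F_{12})$ is less than 25. Then no odd prime divides $h(KL)$.
\end{proposition}

\begin{proof}
Otherwise $\Cl(KL)$ has a quotient $V$ that is a simple $\F_p[G]$-module with $p$ odd. The element $(1+\sigma\tau_1)(1+\sigma\tau_2)$ acts on $\Cl(KL)$ through the norm map to $\Cl(F_{30})$, so it annihilates $V$. Conjugating by $A_4$ gives
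\begin{equation}\label{kill}
(1+\sigma\tau_i)(1+\sigma\tau_j)V=0\qquad(i\ne j).
\end{equation}
The central element $\sigma$ acts on $V$ as $-1$ or as $1$.

Suppose that $\sigma$ acts as $-1$. A nontrivial character of $V_4$ takes the value $-1$ on two of the $\tau_j$, so by \eqref{kill} it does not occur in $V$. Thus $V_4$ acts trivially, and hence so does the simple group $A_5$. We now argue as in \cite{Kim}. If $M/KL$ is the unramified extension with group $V$, then $\Gal(M/K)$ is a central extension of $A_5$ by a group of odd order, so it is $A_5\times V$. Since $M/K$ is unramified at all finite primes and $p$ is odd, this contradicts $h(K)=1$.

Suppose that $\sigma$ acts as $1$. Then $V$ is an absolutely irreducible representation of $A_5$ over its endomorphism field $\F_q$. By \eqref{kill}, it has no nonzero vector fixed by $V_4$. In the complex representations of degrees $1,3,3,4,5$, the fixed spaces of $V_4$ have dimensions $1,0,0,1,2$, and reduction in odd characteristic preserves these dimensions. So $V$ has dimension 3 over $\F_q$, and the characteristic polynomial of $g$ on $V$ is
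\[
(x-1)(x^2-\lambda x+1),\qquad \lambda\in\F_q,\quad \lambda^2+\lambda-1=0 .
\]
There is no such $\lambda$ in $\F_3$. Hence $\overline V=V/(g-1)V$ has odd order at least $q\ge5$.

Let $M/KL$ be the unramified extension with group $\overline V$. The cyclic group $\Gal(KL/F_{12})=\langle g\sigma\rangle$ of order 10 acts trivially on $\overline V$, so $M/F_{12}$ is abelian. The only involution in $\langle g\sigma\rangle$ is $\sigma$, so $M/F_{12}$ is unramified at all places. Therefore $10\,|\overline V|$ divides $h(F_{12})$, whose odd part is then at least 25. This is a contradiction.
\end{proof}

\section{Upper bounds on degrees of unramified extensions}
For $q>1$ put
\[
W(q)=4\log q\sum_{j=1}^\infty\frac{e^{-(j\log q)^2/32}}{1+q^j}.
\]

\begin{theorem}\label{bound}
Let $F$ be a number field of degree $n$, and let $E/F$ be an extension of degree $m$, unramified at all finite primes. Suppose that $r$ real places of $F$, and the prime ideals in a finite set $S$, split completely in $E$. Put
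\[
B=2.976\,n+0.897\,r+\sum_{\mathfrak p\in S}W(\Nm\mathfrak p)-\log|d_F| .
\]
Then $mB<20.06$.
\end{theorem}

\begin{proof}
Let $f(x)=e^{-x^2/32}$ and $\phi(x)=f(x)/\cosh(x/2)$. Write $n_E$ for the degree of $E$, $r_E$ for its number of real places, and $\gamma$ for Euler's constant. Weil's explicit formula \cite{Poitou,Odlyzko} states that
\begin{align*}
\log|d_E|={}&n_E\Big(\gamma+\log8\pi-\int_0^\infty\frac{1-\phi(x)}{2\sinh(x/2)}\,dx\Big)
+r_E\Big(\frac\pi2-\int_0^\infty\frac{1-\phi(x)}{2\cosh(x/2)}\,dx\Big)\\
&-4\int_0^\infty f(x)\,dx+\sum_\rho\Phi(\rho)
+2\sum_{\mathfrak P}\sum_{j\ge1}\frac{\log\Nm\mathfrak P}{\Nm\mathfrak P^{j/2}}\,\phi(j\log\Nm\mathfrak P).
\end{align*}
Here $\mathfrak P$ runs over the prime ideals of $E$, $\rho$ runs over the nontrivial zeros of $\zeta_E$, and $\Phi(s)=\int_{-\infty}^\infty\phi(x)e^{(s-1/2)x}\,dx$.

On the lines $\operatorname{Re}s=0$ and $\operatorname{Re}s=1$, the real part of $\Phi$ is the Fourier transform of $f$, which is positive. Since $\Phi$ tends to zero at infinity in the critical strip, the minimum principle gives $\operatorname{Re}\Phi\ge0$ throughout the strip. So the sum over the zeros is nonnegative. The last term of the formula is $\sum_{\mathfrak P}W(\Nm\mathfrak P)$, which is at least $m\sum_{\mathfrak p\in S}W(\Nm\mathfrak p)$.

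Since $1-f(x)\le x^2/32$, the coefficients of $n_E$ and $r_E$ are, respectively,
\begin{gather*}
\gamma+\log4\pi-\int_0^\infty\frac{1-f(x)}{\sinh x}\,dx\ \ge\ \gamma+\log4\pi-\frac{7\zeta(3)}{64}\ >\ 2.976,\\
1-\int_0^\infty\frac{1-f(x)}{2\cosh^2(x/2)}\,dx\ \ge\ 1-\frac{\pi^2}{96}\ >\ 0.897 .
\end{gather*}
Finally, $4\int_0^\infty f(x)\,dx=2\sqrt{32\pi}<20.06$. The theorem follows because $n_E=mn$, $r_E\ge mr$ and $|d_E|=|d_F|^m$.
\end{proof}

We will need $\log653<6.482$ and the following estimates. Each is obtained by rounding down the first terms of the series.
\begin{equation}\label{values}
\begin{aligned}
W(2)&>0.91+0.52+0.26+0.12=1.81, &\qquad W(13)&>0.59,\\
W(3)&>1.05+0.37+0.11=1.53, & W(31)&>0.29 .
\end{aligned}
\end{equation}

\section{An explicit model for $F_{12}$}
The field $F_{12}$ is totally complex and has the same root discriminant as $KL$. To apply Theorem \ref{bound} to it, we need information about its small primes, and for this we describe it as a quadratic extension of a sextic field.

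The polynomial \eqref{sextic} is irreducible, since it has no rational root and has the irreducible factor $x^5+x^4+x^2+x+1$ modulo 2. Let $u$ be a root and let $k=\Q(u)$. Then $u$ is a unit, and $\sqrt u\in KL$. The group $\Gal(KL/k)$ has order 20, so it is the normalizer $D_5\times\langle\sigma\rangle$ of a Sylow 5-subgroup of $G$, with $D_5$ dihedral of order 10. We choose the root $u$ so that this Sylow subgroup is $\langle g\rangle$. Then $k\subset F_{12}\subset L$.

\begin{lemma}\label{model}
We have $F_{12}=k(\sqrt{653u})$.
\end{lemma}

\begin{proof}
The group $D_5\times\langle\sigma\rangle$ has three subgroups of index 2. We have $\sqrt{653}\notin L$. Also $u$ is negative at some real place of $k$, because $P(-2/5)<0<P(0)$. So none of $653$, $u$, $653u$ is a square in $k$, and the three quadratic extensions of $k$ in $KL$ are $k(\sqrt{653})$, $k(\sqrt u)$ and $k(\sqrt{653u})$.

The first is not contained in $L$. The second is unramified over $k$ at the primes above 653, since $u$ is a unit. But $F_{12}/k$ ramifies at some such prime, because $D_5\times\langle\sigma\rangle$ contains an element $\sigma\tau$ and $\langle g\sigma\rangle$ does not. Hence $F_{12}$ is the third.
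\end{proof}

Put $\delta=4u^4-8u^3+u^2-24u-8$ and $\Delta=u\delta$. Two multiplications modulo $P$ give
\begin{equation}\label{delta}
\begin{aligned}
\delta P'(u)&=-110u^5+51u^4-46u^3+256u^2+330u+82,\\
\delta P'(u)^2&=653u^6 .
\end{aligned}
\end{equation}
Thus $F_{12}=k(\sqrt\Delta)$, and both $\Delta$ and $P'(u)$ divide 653 in $\Z[u]$.

\section{Three elements of $F_{12}$ with small norm}
The element $w=u^2-u-1$ is a unit, because
\[
P(x)=(x^2-x-1)(x^4-x^3+x^2-3x-1)+x^2 .
\]
We have $P(1)=4$, $P(-1)=6$ and $P(2)=9$. For a primitive cube root of unity $\omega$, the value $P(\omega)=5\omega-1$ has norm 31. So $u-1$, $u+1$, $u-2$ and $u^2+u+1$ have norms 4, 6, 9 and 31.

By \eqref{delta}, the discriminant of $P$ is prime to 6. Hence $\mathfrak p=(2,u+1)$ and $\mathfrak q=(3,u+1)$ are prime ideals of $k$ of norms 2 and 3. It follows that
\begin{equation}\label{ideals}
(u-1)=\mathfrak p^2,\qquad(u+1)=\mathfrak p\mathfrak q,\qquad(u-2)=\mathfrak q^2,\qquad(u^2+u+1)=\mathfrak r,
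\end{equation}
where $\mathfrak r$ is a prime ideal of norm 31.

Define $\theta_i=(b_i+\sqrt\Delta)/2\in F_{12}$, where
\begin{align*}
b_1&=2u^4-u^3+u^2-6u-3,\\
b_2&=2u^5-2u^4+3u^3-7u^2+1,\\
b_3&=2u^5-2u^4+u^3-5u^2-2u+1 .
\end{align*}
Multiplication modulo $P$ shows that their relative norms $\nu_i=(b_i^2-\Delta)/4$ are
\begin{equation}\label{norms}
\begin{aligned}
\nu_1&=-u^5+u^4-u^3+4u^2+u&&=u^2w^{-1}(u-1)(u+1),\\
\nu_2&=u^4-2u^3-u^2-6u-2&&=-u^4w^{-2}(u+1)(u-2),\\
\nu_3&=-4u^5+2u^4-2u^3+11u^2+9u+2&&=uw^{-1}(u+1)(u^2+u+1).
\end{aligned}
\end{equation}
Let $C$ be the quotient of $\Cl(F_{12})$ by its Sylow 2-subgroup, written additively.

\begin{lemma}\label{six}
The primes $\mathfrak p$, $\mathfrak q$, $\mathfrak r$ split in $F_{12}$. The six primes above them generate a subgroup $C_0$ of $C$ of order at most 5.
\end{lemma}

\begin{proof}
By \eqref{ideals} and \eqref{norms}, the $\theta_i$ are algebraic integers whose relative norms generate $\mathfrak p^3\mathfrak q$, $\mathfrak p\mathfrak q^3$ and $\mathfrak p\mathfrak q\mathfrak r$. The difference between $\theta_i$ and its conjugate over $k$ is $\sqrt\Delta$, which divides 653. So $\theta_i$ is coprime to its conjugate. Hence each prime factor of $\nu_i$ splits in $F_{12}$. Exactly one of the two primes above it divides $\theta_i$, with the exponent that the factor has in $\nu_i$.

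Since $\mathfrak p^2$, $\mathfrak q^2$ and $\mathfrak r$ are principal and $|C|$ is odd, the two primes above each of $\mathfrak p$, $\mathfrak q$, $\mathfrak r$ have opposite classes in $C$. Call these classes $\pm a$, $\pm b$, $\pm c$. For some choice of signs, the principal ideals $(\theta_i)$ give the relations
\[
3a\pm b=0,\qquad a\pm3b=0,\qquad a\pm b\pm c=0 .
\]
Whatever the signs are, $b$ and $c$ are multiples of $a$, and $8a=0$ or $10a=0$. Since $|C|$ is odd, $5a=0$.
\end{proof}

\section{The class number of $KL$}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Theorem \ref{bound} four times, using Table \ref{fields} and \eqref{values}.

(1) Let $E$ be the Hilbert class field of $F_{30}$. With $r=2$ and $S$ empty,
\[
B>89.28+1.794-84.266=6.808 .
\]
Hence $h(F_{30})\le2$.

(2) Let $E$ be the unramified abelian extension of $F_{12}$ with group $C/C_0$. The six primes of Lemma \ref{six} have norms $2,2,3,3,31,31$ and split completely in $E$. With these primes as $S$, and with $r=0$,
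\[
B>35.712+2(1.81+1.53+0.29)-38.892=4.08 .
\]
Hence $|C/C_0|\le4$, and so $|C|<25$. By (1) and Proposition \ref{odd}, no odd prime divides $h(KL)$.

(3) Let $E$ be the Hilbert class field of $F_5$. The field $F_5$ is generated by a root $\alpha$ of \eqref{quintic}. Since $Q(1)=13$, the principal ideal $(1-\alpha)$ is a prime of norm 13. With $S$ consisting of this prime, and with $r=1$,
\[
B>14.88+0.897+0.59-12.964=3.403 .
\]
Hence $h(F_5)\le5$. As $F_5$ has only one real place, $h^+(F_5)=h(F_5)\le5$.

(4) Let $E$ be the narrow Hilbert class field of $F_{15}$. With $r=0$ and $S$ empty,
\[
B>44.64-38.892=5.748 .
\]
Hence $h^+(F_{15})\le3$. Suppose that $h^+(F_{15})=2$. The extension $F_{15}/F_5$ is cyclic of degree 3, and it is unramified at all finite primes because $|d_{F_{15}}|=|d_{F_5}|^3$. So $E/F_5$ is Galois and unramified at all finite primes. Its group has order 6 and a normal subgroup of order 2, and is therefore cyclic. Then 6 divides $h^+(F_5)$, contrary to (3).

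Thus $h^+(F_{15})$ is odd, and Proposition \ref{even} shows that $h(KL)$ is odd. Together with (2), this gives $h(KL)=1$.
\end{proof}

\section{Summary and concluding remarks}
Beyond small norm calculations, the numerical content of the proof consists of the constants in Theorem \ref{bound}, the nine terms in \eqref{values}, and the identities \eqref{delta} and \eqref{norms} in $\Z[x]/(P)$. Verifying it requires no integral basis, lattice reduction or numerical integration. It also does not use the criterion of \cite{Kim} that $h(KL)<16$ implies $h(KL)=1$.

Theorem \ref{main} implies that $KL$ has no nontrivial solvable unramified extension. Like the proof in \cite{KM}, the argument here does not address nonsolvable unramified extensions of $KL$, which are excluded in \cite{Kim} under GRH.

\end{document}
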